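# Superfluid stiffness for the attractive Hubbard model on a honeycomb lattice: a rigorous logarithmic bound near half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory, combined with the Berezinskii–Kosterlitz–Thouless (BKT) relation, places the highest superfluid transition temperature of the nearest-neighbor honeycomb Hubbard model at half filling. Here we bound the stiffness of the full many-body model without approximation. We prove that near half filling $T_{\rm BKT}\le Ct^2/[(t+U)\ln(1/|F-1|)]$, where $t$ is the hopping, $U$ the attraction, $F$ the filling and $C$ a universal constant. The bound has the power of the logarithm and the strong-coupling scale $t^2/U$ predicted by the nonlinear sigma model. The proof iterates exact thermal Ward identities over a sequence of length scales.

## I. Introduction

Since the work of Peotta and Törmä, the stiffness of a multiband superfluid (SF) has been known to contain a geometric contribution besides the conventional one [1]. Iskin included both in a self-consistent mean-field calculation of $T_{\rm BKT}$ for the honeycomb lattice [2]. For nearest-neighbor hopping he found the maximum $T_{\rm BKT}\approx0.148t$ at $F=1$ and $U\approx4.04t$, and the strong-coupling law $T_{\rm BKT}=\pi F(2-F)t^2/(2\sqrt3U)$. He also called for a comparison with unbiased methods.

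At $F=1$, however, the U(1) symmetry is enlarged to SU(2) [3]. Renormalization-group arguments for the O(3) sigma model [4] then suggest that $T_{\rm BKT}$ vanishes as $1/\ln(1/|F-1|)$, a picture long used to interpret Monte Carlo data [5,6]. Neither the power-law bounds on pair correlations [7] nor the optical sum-rule bounds on the stiffness [8] detect this suppression.

Rigorous progress has recently been made for classical spins. Exponential decay has been proved for the isotropic O(3) model [9,10]. For a small anisotropy $\delta$, Pei obtained exponential decay above a temperature of order $|\ln\delta|^{-1/2}$ [11]. The predicted first power of the logarithm has been reached for a hemisphere model [12], and for four or more spin components [11] using a stiffness iteration for the O(4) model [13].

Here we prove the upper bound with the first power of the logarithm for the interacting Fermi gas. Two ideas have classical precedents: the use of noncommuting rotations [9] and the iteration of a stiffness bound [13]. No result of those works is used. The main new ingredients are an operator ordering modulo Ward identities and an exact cancellation of transverse current fluctuations.

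Section II states the result and sets up the method, and Sec. III gives the proof. We compare with earlier work in Sec. IV and conclude in Sec. V.

## II. Theoretical Approach

### A. Model and Pseudospin Symmetry

We take a periodic honeycomb lattice of linear size $L$, with unit bond length, $M$ sites and area $\mathcal A$, and

$$H=\sum_{\langle zz'\rangle}K_{zz'}-U\sum_z(n_{z\uparrow}-\tfrac12)(n_{z\downarrow}-\tfrac12),\qquad K_{zz'}=-t\sum_\sigma(c^\dagger_{z\sigma}c_{z'\sigma}+{\rm h.c.}),$$

where $t>0$ and $U\ge0$. Averages $\langle\cdot\rangle$ refer to $e^{-\beta(H-\mu\hat N)}/Z$ with $\beta=1/T$. Thus $\mu=0$ gives $F=\langle\hat N\rangle/M=1$. We set

$$J=\frac{t^2}{t+U},\qquad B=2+\frac{t+U}{T}.$$

The letter $C$ denotes universal constants that may change from line to line.

The pseudospin operators are $Q_z^3=(n_z-1)/2$ and $Q_z^1+iQ_z^2=\pm c^\dagger_{z\uparrow}c^\dagger_{z\downarrow}$, with opposite signs on the two sublattices. Each $K_{zz'}$ commutes with $Q^a_z+Q^a_{z'}$, and the interaction commutes with every $Q^a_z$ [3].

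Write $O\circ O'=(OO'+O'O)/2$ and $X_AO=i[O,A]$. We use $X^a_u$ for $A=\sum_zu(z)Q^a_z$, $X^a_z$ for $A=Q^a_z$, and $X^a$ for $u=1$. A vector operator obeys $X^aV^b=\epsilon^{abc}V^c$. The average over global pseudospin rotations is denoted by $\mathcal T$, so that $\mathcal TX^aO=0$. Repeated spatial indices $i,j,k,m,n$ are summed.

### B. BKT Temperature and Superfluid Stiffness

Multiply each $c^\dagger_{z\sigma}c_{z'\sigma}$ by $e^{i\vartheta e\cdot(z-z')}$, with $e$ a unit vector. The exact stiffness, in the normalization of Ref. [2], is

$$D=\limsup_{L\to\infty}\max_e D_L(e),\qquad D_L(e)=-\frac{T}{\mathcal A}\,\partial_\vartheta^2\ln Z\big|_{\vartheta=0}.$$

It contains all intraband, interband and fluctuation contributions. As in Ref. [2], we use the BKT relation [14] to define the transition: $T_{\rm BKT}$ is the supremum of the temperatures at which $D\ge8T/\pi$, or zero if there are none.

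**Theorem.** There is a universal $C$ such that, for every $T>0$ and $0<\varepsilon\le1$,

$$|\mu|\le T\exp\{-C[J/T+\ln^2(B/\varepsilon)]\}\quad\Longrightarrow\quad D\le\varepsilon T.\tag{1}$$

Moreover, at fixed chemical potential and at fixed filling respectively,

$$T_{\rm BKT}\le\frac{CJ}{\ln(t/|\mu|)},\qquad T_{\rm BKT}\le\frac{CJ}{\ln(1/|F-1|)},\tag{2}$$

whenever the logarithm in the denominator exceeds $C\ln^2(2+U/t)$.

### C. Thermal Ward Identities

Let $O(\tau)=e^{iH\tau}Oe^{-iH\tau}$. For a function $g(\nu)$, let $g[O]$ have the matrix elements of $O$ between eigenstates of $H$, multiplied by $g(E_{\rm final}-E_{\rm initial})$.

Put $\Phi(\nu)=\tanh(\beta\nu/2)/(\beta\nu/2)$. A variation $\delta H$ changes $e^{-\beta H}$ by $-\beta\Phi[\delta H]\circ e^{-\beta H}$, as one checks on matrix elements [15]. In particular,

$$i[A,e^{-\beta H}]=S_A\circ e^{-\beta H},\qquad S_A=\beta\Phi[\dot A].\tag{3}$$

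Hence $N(A,G)=S_A\circ G-X_AG$ has zero average at $\mu=0$. Here $A$ and $G$ may both be odd in the fermions. All other operators are even unless stated otherwise.

Euler's beta integral gives $\Phi=|\hat p|^2$, where $\hat p$ is the Fourier transform of the probability density

$$p(\tau)=2T(e^{2\pi T\tau}-1)^{-1/2},\qquad\tau>0.$$

We use the Lieb–Robinson bound [16] in the following form. If $A$ is supported in $\Lambda$, restricting $H$ to the $r$-neighborhood of $\Lambda$ changes $A(\tau)$ by at most $C|\Lambda|\|A\|e^{C(t+U)|\tau|-r}$. The same restriction therefore changes $S_A$ by at most $(B|\Lambda|)^C\|A\|e^{-r/CB}$.

Fix a buffer length $d=(B/\varepsilon)^K$, with $K$ a large universal number chosen in Sec. III C, and let $\eta=e^{-\sqrt d}$. An operator $N$ supported in $\Lambda$ is **null in $\Lambda$, of size $\mathcal M$**, if

$$\Big\|N-\sum_nN(A_n,G_n)\Big\|\le\eta\mathcal M,\qquad\sum_n\|A_n\|\|G_n\|\le\mathcal M,$$

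for some $A_n,G_n$ supported in $\Lambda$. Lieb–Robinson truncation errors at distance $d$ or more are themselves null, and we absorb them in this way. All sizes are estimated together in Sec. III C.

Write $O\equiv O'$ if $O-O'$ is null. For Hermitian operators, write $O\preceq O'$ if $O\le O'+N$ with $N$ null. Such certificates resemble those used in bootstrap bounds on equilibrium states [17]. We also use two abbreviations:

- $O=\mathcal O_*(\omega)$ means that the Hermitian parts of $\pm O$ and $\pm iO$ are $\preceq C\omega$.
- $O$ has **rms at most $\omega$** means that $O^\dagger O\preceq\omega^2$.

Four rules apply.

**(R1)** Both types of bound obey the triangle inequality. If $O$ and $O'$ have rms at most $\omega$ and $\omega'$, then $O^\dagger O'=\mathcal O_*(\omega\omega')$. These follow from ordinary operator inequalities. Adjoints and global rotations preserve nullity.

**(R2)** If $N$ is null in $\Lambda$ and $G'$ is supported at distance at least $d$ from $\Lambda$, then $NG'$ is null. Indeed, $N(A,GG')-N(A,G)G'=\frac12G[G',S_A]$.

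**(R3)** If $O=\mathcal O_*(\omega)$ and $O'=\mathcal O_*(\omega')$ in regions at distance at least $d$, then $OO'=\mathcal O_*(\omega\omega')$. For Hermitian operators with $\pm O\preceq\omega$ and $\pm O'\preceq\omega'$, use

$$2(\omega\omega'-OO')=(\omega-O)(\omega'+O')+(\omega+O)(\omega'-O').$$

Each factor is a positive operator plus a null one, so (R2) applies.

**(R4)** $O(\tau)\equiv O$, in the region enlarged by $C(t+U)|\tau|+Cd$. Indeed, $\dot O=N(A,1)$ for

$$A=T\Phi^{-1}[O]=TO-\sum_{n\ge1}\frac1{2\pi n}\int d\tau\,e^{-2\pi nT|\tau|}\ddot O(\tau),$$

by the partial-fraction expansion of $x\coth x$. This $A$ is quasilocal.

### D. Coarse-Grained Currents

Let $S^a_{zz'}=\beta\Phi[X^a_zK_{zz'}]$, with $H$ restricted to within $d$ of the bond. For an even probability density $\psi$ on the plane, define a continuum current $s^\flat$ by

$$\int dx\,f_j(x)s^{\flat a}_j(x)=\sum_{\langle zz'\rangle}S^a_{zz'}\int_{z'}^z(\psi*f)\cdot dl.$$

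Let $\mathbb B_r(x)$ be the disc of radius $r$ about $x$. A **field of range $\ell$** is a Hermitian vector operator $s^a_j(x)=s^{\flat a}_j(x)+W^a_j(x)$, where $\psi$ is supported in $\mathbb B_{\ell/2}(0)$ and $W(x)$ is null in $\mathbb B_\ell(x)$. We write

$$s^a(f)=\int f_js^a_j,\qquad\sigma^a(u)=s^a(\nabla u).$$

The definition of $N(A,G)$ gives $\sigma^{\flat a}(u)\circ O\equiv X^a_{\psi*u}O$ for every $O$. Together with (R2), this gives the identity that drives the proof. If $u$ has compact support and is locally constant within $2\ell$ of the support of $O$, then

$$\sigma^a(u)O=O\sigma^a(u)\equiv X_u^aO.\tag{4}$$

A **bump of radius $r$** is a real function, or vector field, supported in a disc of radius $r$ and with Lipschitz constant at most $1/r$. Fix a smooth radial $\chi$ supported in the unit disc with $\int\chi^2=1$, and let $\chi_r(x)=\chi(x/r)/r$.

Let $\lambda\ge d^2$ be a large scale ratio, chosen in Sec. III C. All ranges will satisfy $\ell\ge\lambda^2$. The test functions of range $\ell$ are

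$$u_{y,e}(x)=\lambda\ell\,\chi_{\lambda^2\ell}(x-y)\,e^{ie\cdot x/\lambda\ell}.$$

A field is **$(\Gamma,\rho)$-bounded** if the following hold for all components and positions.

1. $s(x)$ has rms at most $\Gamma/\ell$ in $\mathbb B_\ell(x)$. For a bump $f$ of radius $r\ge\ell$, $s(f)$ has rms at most $\Gamma r$ in the concentric disc of radius $2r+\ell$.
2. $\sigma^a(u_{y,e})$ has rms at most $\sqrt\rho$ in $\mathbb B_{2\lambda^2\ell}(y)$.
3. $[s(x),s(y)]=\mathcal O_*(\Gamma^2/\lambda\ell^2)$ in $\mathbb B_{5\ell}(x)$.

The parameter $\rho$ is a running stiffness in units of $T$. The parameter $\Gamma\ge1$ is a crude bound that enters only error terms.

**Lemma 1.** Suppose a field of range $\ell$ satisfies property 1, and satisfies property 2 for the test functions of range $2\ell$. Then there is a $(C\Gamma,\rho)$-bounded field of range $2\ell$.

*Proof.* Average $s(x)(\tau)$ with a smooth probability density $g$ supported in $|\tau|\le\lambda\beta$, with $\|g'\|_1\le C/\lambda\beta$. The result $\bar s$ differs from $s$ by a null operator, by (R4). Convexity of $O\mapsto O^\dagger O$ and (R4) preserve the rms bounds.

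Furthermore, $i[\bar s(x),\bar s(y)]\equiv S_{\bar s(y)}\circ\bar s(x)$. The operator $S_{\bar s(y)}$ is a time integral of $s(y)$ against a kernel of $L^1$ norm at most $\beta\|g'\|_1\le C/\lambda$. Property 3 follows from (R1). ∎

Let $\theta_y$ be a smooth cutoff equal to 1 on $\mathbb B_{4\ell}(y)$ and 0 outside $\mathbb B_{5\ell}(y)$. For $O$ supported in $\mathbb B_\ell(y)$, define

$$\delta^a_uO=u(y)X^aO+\sigma^a\big(\theta_y\,[u-u(y)]\big)O.$$

Applying Eq. (4) to $u-\theta_y[u-u(y)]$ gives $\sigma^a(u)O\equiv\delta_u^aO$. For a product of widely separated factors, $\delta^a_u$ acts by the Leibniz rule. Taylor's formula gives

$$\delta^a_us^b_j(y)=u(y)\epsilon^{abc}s^c_j(y)+\partial_iu(y)\,h^{ab}_{ij}(y)+\int dx\,k_i(x)s^a_i(x)s^b_j(y),\tag{5}$$

where $h^{ab}_{ij}(y)=\sigma^a(\theta_y\,(x-y)_i)\,s^b_j(y)$ is the local stiffness density. By (R1), $h=\mathcal O_*(\Gamma^2)$. The remainder kernel $k$ is supported in $\mathbb B_{5\ell}(y)$ and is bounded by $C\ell$ times the supremum of $|\nabla^2u|$ on that disc.

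For a test function $u=u_{y,e}$ of range $\ell$ or $2\ell$, Eq. (5) yields

$$\sigma^a(\bar u)\sigma^b(u)\equiv e_ie_j\bar h^{ab}_{ij}(y)+\mathcal O_*(\Gamma^2/\lambda).\tag{6}$$

Here $\bar h$ is $h$ convolved with the squared envelope $\chi^2$ of the test function. The rotation term is $\epsilon^{abc}s^c(\bar u\nabla u)$, which has rms at most $C\Gamma/\lambda$ by property 1. The remainder and the derivatives of the envelope contribute $\mathcal O_*(\Gamma^2/\lambda)$.

If $\lambda\ge\Gamma^2/\rho$, property 2, (R1) and polarization in $e$ imply

$$\bar h^{ab}_{ij}+\bar h^{ab}_{ji}=\mathcal O_*(\rho).\tag{7}$$

## III. Analytical Results

### A. The Microscopic Scale

**Lemma 2.** There is a field of range $2\lambda^2$ that is $(d^C,\rho_0)$-bounded, with $\rho_0=C(1+\beta J)$.

*Proof.* Take $s=s^\flat$ with $\ell=\lambda^2$ and $\psi=\chi^2_{\ell/10}$. By Lemma 1 it suffices to verify properties 1 and 2.

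*Kinetic energy.* Let $P_z$ project on single occupancy, and let $\gamma=\min\{1,(t+T)/U\}$. We claim that

$$P_z\preceq C\gamma^2,\qquad\pm K_{zz'}\preceq Ct\gamma.\tag{8}$$

Assume $U>t+T$, since otherwise this is trivial. The odd operator $A_0=c_{z\sigma}(1-n_{z,-\sigma})$ satisfies $\|A_0(\tau)-e^{-iU\tau/2}A_0\|\le Ct|\tau|$. Let $g$ be a fixed smooth function of $\nu/U$, supported in $[-\frac34,-\frac14]$ and equal to 1 at $-\frac12$. For $G_1=g[A_0]$ and $G_2=(e^{\beta\nu}g)[A_0]$,

$$\|G_1-A_0\|\le Ct/U,\qquad\|G_2\|\le C(1+\beta U)e^{-\beta U/4}\le C\gamma^2.$$

Direct substitution gives

$$N\big(\tfrac12(G_1+G_2),G_1^\dagger\big)=i(G_2G_1^\dagger-G_1^\dagger G_1).$$

The time kernels decay faster than any power, so localizing these operators within $d$ costs less than $B^{-2}\le\gamma^2$. Thus $A_0^\dagger A_0\preceq C\gamma^2$, and summing over $\sigma$ bounds $P_z$.

Next, $K_{zz'}$ has no matrix elements between two states in which neither site is singly occupied. Hence $\pm K_{zz'}\le Ct[\gamma+(P_z+P_{z'})/\gamma]$, which completes Eq. (8).

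*Property 2.* For real $u$, put $\tilde u=\psi*u$, $j=\beta X^a_{\tilde u}H$ and $\tilde\jmath=\int p(\tau)j(\tau)d\tau$. Up to truncation, $\sigma^a(u)=\int p(\tau)\tilde\jmath(-\tau)d\tau$. Convexity and (R4) give

$$\sigma^a(u)^2\preceq\tilde\jmath^{\,2}\equiv\sigma^a(u)\circ j\equiv X^a_{\tilde u}j=-\frac\beta4\sum_{\langle zz'\rangle}[\tilde u(z)-\tilde u(z')]^2K_{zz'}\preceq C\beta t\gamma\int|\nabla u|^2.$$

Since $\beta t\gamma\le C(1+\beta J)$, property 2 follows by separating real and imaginary parts.

*Property 1.* By symmetry, it is enough to prove $O^2\preceq d^C$ for

$$O=r^{-1}\sum_{\langle zz'\rangle}u(z)\,e\cdot(z-z')\,S^3_{zz'},$$

where $u$ is a bump of radius $r\ge\ell/10$ centered at $x_0$. Let $v=e\cdot(x-x_0)/r$ near the support of $u$, cut off at radius $3r/2$. Define

$$\sigma_1=\sum[u(z)-u(z')]S^1_{zz'},\qquad\sigma_2=\sum[v(z)-v(z')]S^2_{zz'}.$$

Call an operator *small* if its norm is at most $d^C$. There are at most $Cr^2$ bonds in these sums, each with a coefficient at most $C/r$, and each $S_{zz'}$ is a vector operator of range $d$. The following are therefore small:

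- $X^1_u\sigma_1$, $X^2_v\sigma_2$ and $X^1_u\sigma_2-O$;
- all single and double commutators of $\sigma_1,\sigma_2,O$;
- $X^1_uO+O'$ and $X^2_vO'$, where $O'$ is $O$ with $uS^3$ replaced by $u^2S^2$.

From $\sigma_1^4\equiv X^1_u(\sigma_1^3)\le\frac12\sigma_1^4+d^C$ we get $\sigma_1^4\preceq d^C$, and likewise for $\sigma_2$. The identity

$$\sigma_1\sigma_2^2\sigma_1=\sigma_1^2\circ\sigma_2^2-[\sigma_1,\sigma_2]^2-\sigma_2\circ[\sigma_1,[\sigma_1,\sigma_2]]$$

and its counterpart with $1\leftrightarrow2$ then give $(\sigma_1\circ\sigma_2)^2\preceq d^C$. Finally,

$$O\circ X^1_u\sigma_2\equiv O\circ(\sigma_1\circ\sigma_2)+\tfrac14[[\sigma_1,O],\sigma_2]-(X^1_uO)\circ\sigma_2.$$

The last two terms are $\mathcal O_*(d^C)$, because $O'\circ\sigma_2\equiv X^2_vO'$. Hence $O^2\preceq\frac12O^2+d^C$. ∎

### B. Halving the Stiffness

**Lemma 3.** Suppose a field of range $\ell$ is $(\Gamma,\rho)$-bounded, with $\rho\le\Gamma^2$ and $\lambda\ge C_1\Gamma^4/\rho$ for a sufficiently large universal $C_1$. Then there is a $(C\Gamma,\rho/2)$-bounded field of range at most $(\lambda e^{1+\rho})^C\ell$.

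*Proof.* **Construction.** For $\Xi\ge1$, fixed at the end, set

$$r_0=\lambda^3\ell,\qquad R=r_0e^\Xi,\qquad\ell'=10\lambda R^5/\ell^4.$$

Let $\zeta(r)$ be a fixed smooth function of $\ln(r/r_0)/\Xi$, equal to 1 for $r\le r_0$ and 0 for $r\ge R$. Define two odd kernels and one even kernel:

$$w^\alpha(x)=x_\alpha\zeta(|x|)\quad(\alpha=1,2),\qquad w^0(x)=-\int_{|x|}^\infty r\zeta'(r)\,dr.$$

Subscripts on $w$ denote derivatives. For $n=2,3,4$, the derivative $\nabla^nw$ is supported in $r_0\le|x|\le R$ and bounded by $C/(\Xi|x|^{n-1})$. In particular,

$$\int|\nabla^2w|^2\le C/\Xi.\tag{9}$$

With signs $\varsigma_1=\varsigma_2=1$ and $\varsigma_0=-1$, differentiation gives

$$\sum_\alpha\varsigma_\alpha w^\alpha_jw^\alpha_k=\partial_j(x_k\zeta^2)=\Psi_{jk},\tag{10}$$

where $\Psi$ is radial with $\Psi'=r\zeta^2$. Differentiating again and combining index permutations shows that

$$\sum_\alpha\varsigma_\alpha w^\alpha_kw^\alpha_{jn}=\tfrac12\Psi_{jkn},\qquad\mathcal K_{kmjn}=\sum_\alpha\varsigma_\alpha w^\alpha_{km}w^\alpha_{jn}\ \text{ is totally symmetric}.\tag{11}$$

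For each $\alpha$ put $u^y_j(x)=w^\alpha_j(y-x)$, which is constant on $\mathbb B_{r_0}(y)$. By Eq. (4), the following Hermitian operators are null in $\mathbb B_{2R}(y)$:

$$V^\alpha(y)=\sigma^1(u^y_j)s^2_j(y)-w^\alpha_j(0)s^3_j(y)\qquad(\alpha=0,1,2),$$

$$Y^a_\alpha(y)=\tfrac12\epsilon^{abc}\sigma^b(u^y_j)s^c_j(y)-s^a_\alpha(y)\qquad(\alpha=1,2).$$

With $\varphi=\chi^2_{\ell'/10}$, we define

$$s'=\varphi*(s+Y).$$

This is a field of range $\ell'$. It expresses each current as a product of the other two pseudospin components at distant points.

The operator $Y^3_\alpha$ is the mean of $V^\alpha$ and its rotation by $\pi/2$ about the third axis. Writing $V(f)=\int fV$ for real scalar $f$, we obtain

$$\tfrac13\sum_aY^a_\alpha(f)^2\le\mathcal TV^\alpha(f)^2,\qquad\tfrac13\sum_aY^a_\alpha s^a_\alpha=\mathcal T(V^\alpha s^3_\alpha).\tag{12}$$

Let $\mathfrak h=\frac13\sum_ah^{aa}_{jj}$. We will prove the two identities

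$$\mathcal T\sum_{\alpha=1,2}\int_{|y-y'|<5R}dy\,V^\alpha(y)s^3_\alpha(y')\equiv-\mathfrak h(y'),\tag{13}$$

$$\mathcal T\sum_{\alpha=0}^2V^\alpha(f)^2\equiv\int f^2\mathfrak h+\mathcal O_*\big([\rho^2/\Xi+\Gamma^4/\lambda]\,r^2\big),\tag{14}$$

where $f$ is a bump of radius $r\ge\ell'/10$.

**Error estimates.** We use two facts repeatedly.

(a) By (R1) and (R3), every term below is $\mathcal O_*(\Gamma^4R^4/\ell^4)$ per unit area, and involves points within $CR$ of one another. Moving the argument of $f$ from one of these points to another therefore costs $\mathcal O_*(\Gamma^4r^2/\lambda)$.

(b) Let $k(y)$ be supported in $r_0/2\le|y-x|\le2R$, and suppose $|k|+r|\nabla k|\le\omega(r)$ on the dyadic annulus of radius $r$. Cover each annulus by boundedly many bumps of radius $r/20$. Then $s(k)$ has rms at most $C\Gamma\sum_{r\ \rm dyadic}r\,\omega(r)$, in a region at distance at least $r_0/4$ from $x$. So (R3) applies to its product with an operator near $x$.

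**Proof of Eq. (13).** For an operator $G$ that is a product of separated local factors, Eq. (4) gives

$$V(y)G\equiv s^2_j(y)\,\delta^1_{u^y_j}G.\tag{15}$$

The rotation of $s^2_j(y)$ itself cancels the second term of $V$. The formula also holds when a factor of $G$ is near $y$, since $u^y_j$ is constant there.

Take $G=s^3_\alpha(y')$ and integrate over $y$. The rotation part of $\delta^1$ gives

$$-\sigma^2\big(w^\alpha(\cdot-y')\big)s^2_\alpha(y')\equiv-h^{22}_{\alpha\alpha}(y'),$$

exactly, because $w^\alpha$ is linear near the origin.

The other part is an integral over $x$ of $\sigma^2(g_{x,i})\,s^1_i(x)s^3_\alpha(y')$, where

$$g_{x,i}(y)=\partial_{x_i}\{\theta_{y'}(x)[w^\alpha(y-x)-w^\alpha(y-y')]\}.$$

This function is constant for $y$ near $y'$. By Eq. (4) the term is a global rotation, which $\mathcal T$ annihilates. This proves Eq. (13).

**Proof of Eq. (14).** Apply Eq. (15) with $G=V(y')$. Then use Eq. (4) once more to remove the remaining factor $\sigma^1(u^{y'}_k)$. Its rotation of the operators at $y'$ cancels the contribution of $-w_k(0)s^3_k(y')$, because $X^1$ commutes with $\delta^1_u$. What remains is

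$$\begin{aligned}V(y)V(y')\equiv{}&\int dx\,\big[\delta^1_{u^y_j}s^1_i(x)\big]\,\partial_iu^{y'}_k(x)\,s^2_j(y)s^2_k(y')\\&+\big[\delta^1_{u^{y'}_k}s^2_j(y)\big]^\dagger\big[\delta^1_{u^y_j}s^2_k(y')\big].\end{aligned}\tag{16}$$

This is an operator analog of the Skorokhod isometry [18]. We multiply by $f(y)f(y')$ and integrate, using (a) to place the weight $f^2$ where convenient. The estimates that follow are per unit area.

*First line of Eq. (16).* The point $x$ is far from both $y$ and $y'$. By Eq. (5), integration over $y$ and $y'$ gives

$$h^{11}_{mi}(x)\,I_m(x)I_i(x),\qquad I_m(x)=\sigma^2\big(w_m(\cdot-x)\big),$$

plus a remainder. By (b), $I_m$ has rms at most $C\Gamma$. In the remainder, the current at $y$ is integrated against a kernel with $\omega(r)=C\ell/r^2$. The remainder is thus $\mathcal O_*(\Gamma^4\ell/r_0)$.

Property 3, Eq. (9) and (R3) give $h^{11}_{mi}[I_m,I_i]=\mathcal O_*(\Gamma^4/\lambda)$. We may therefore symmetrize $h^{11}_{mi}$ in $m,i$.

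Now remove $I_m$ by Eq. (5). The term in which it rotates $h^{11}(x)$ is equivalent, by Eq. (4), to a multiple of $X^2X^2h^{11}(x)$, which $\mathcal T$ annihilates. Up to $\mathcal O_*(\Gamma^4\ell/r_0)$, we are left with

$$\int dy\,(w_{mj}w_{ik})(y-x)\,h^{11}_{(mi)}(x)\,h^{22}_{(jk)}(y),\tag{17}$$

where parentheses denote symmetrization.

*Second line of Eq. (16).* Let all kernels have argument $y'-y$. By Eq. (5) and the parity of $w^\alpha$, this line equals

$$\varsigma_\alpha\big[w_ks^3_j(y)-w_{km}h^{12}_{mj}(y)^\dagger\big]\big[w_js^3_k(y')+w_{jn}h^{12}_{nk}(y')\big]$$

plus remainders. A remainder times $h$, or times another remainder, integrates to $\mathcal O_*(\Gamma^4\ell/r_0)$ by (R3). For a remainder times $s^3$, integrate first over the position of $s^3$. Then (b) with $\omega(r)=C\ell/r^2$ gives $\mathcal O_*(\Gamma^3\ell/r_0)$.

Summing over $\alpha$ and using Eqs. (10) and (11), we find three kinds of terms.

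- The $s^3s^3$ term is $\int dy\,\Psi_{jk}s^3_j(y)s^3_k(y')$. It equals $\sigma^3(g_k)s^3_k(y')$ with $g_k(y)=(y-y')_k\zeta^2$, and so is equivalent to $h^{33}_{kk}(y')$. Its rotation average is $\mathfrak h(y')$.
- In each mixed term, $s^3$ is integrated against the gradient of $\pm\frac12\Psi_{kn}$, which is constant near the origin. By Eq. (4) the result is a global rotation, which $\mathcal T$ annihilates.
- The last term is $-\int dy\,\mathcal K_{kmjn}h^{12}_{mj}(y)^\dagger h^{12}_{nk}(y')$. Only the symmetrized densities enter, since $\mathcal K$ is totally symmetric.

The even kernel has thus removed the transverse currents, for which we have only the crude bound $\Gamma$.

In the last term and in Eq. (17), replace $h$ by $\bar h$. This smooths the kernel over a distance $\lambda^2\ell=r_0/\lambda$ and costs $\mathcal O_*(\Gamma^4/\lambda)$. By Eqs. (7) and (9) and by (R3), both terms are then $\mathcal O_*(\rho^2/\Xi)$. This proves Eq. (14).

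**The new bounds.** Equations (12) and (14) show that $Y(f)$ has rms at most $C\Gamma r$. Hence $s'$ satisfies property 1 with $C\Gamma$.

Let $h'$ be the stiffness density of $s'$. Convolution with $\varphi$ preserves linear functions, and a product of $Y$ with an operator centered more than $5R$ away is null. Therefore, at fixed $a$ and $\alpha$,

$$h'^{aa}_{\alpha\alpha}(y)\equiv\int dy'\,\varphi(y-y')\Big\{h^{aa}_{\alpha\alpha}(y')+\int_{|x-y'|<5R}dx\,\big[Y(x)s(y')+s(x)Y(y')+Y(x)Y(y')\big]\Big\}.$$

Sum over $a$ and $\alpha$, divide by 3, and take the Hermitian part. In terms of ${\rm Re}\,\varphi*\mathfrak h$, the contributions are as follows.

- The first term contributes $+1$.
- By Eqs. (12) and (13) and by (a), the two cross terms contribute $-2$.
- By (a), the last term is the square of $Y$ smeared with $\sqrt\varphi$. By Eqs. (12) and (14), dropping the positive square of $V^0$, it contributes at most $+1$, plus the error in Eq. (14).

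The leading terms cancel, leaving

$$\sum_a{\rm Re}\,h'^{aa}_{jj}(y)\preceq C(\rho^2/\Xi+\Gamma^4/\lambda).\tag{18}$$

Apply Eq. (6) to $s'$ with test functions of range $2\ell'$, and sum over $a=b$ and over two orthogonal directions $e$. The left side is a sum of positive operators, so each is bounded by the right side of Eq. (18), with a larger $C$.

Choose $\Xi=C_2(1+\rho)$ with $C_2$ large, and take $C_1$ large. The bound is then at most $\rho/2$. Lemma 1 completes the proof. ∎

### C. Stiffness at Finite Chemical Potential

Starting from Lemma 2, apply Lemma 3 until $\rho_n=2^{-n}\rho_0$ is below a sufficiently small universal multiple of $\varepsilon$. This takes $n\le C\ln(B/\varepsilon)$ steps. Throughout, $\Gamma\le C^nd^C$, so one choice $\lambda=d^C$ serves all steps.

If $\ell$ is the final range, all regions used fit into discs of radius $L_*=10\lambda^2\ell$. Because $\sum_m\rho_m\le2\rho_0$,

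$$\ln L_*\le C[\beta J+K\ln^2(B/\varepsilon)].\tag{19}$$

This geometric sum is the origin of the first power of the logarithm in Eq. (2).

**Sizes.** Let $\mathcal M_m$ bound all norms and sizes at step $m$. The proofs of Lemmas 1–3 involve a bounded number of multiplications, of sums and of integrals, with ranges and coefficients polynomial in $L_*$. Thus $\mathcal M_0\le L_*^C$ and $\mathcal M_{m+1}\le(\mathcal M_mL_*)^C$, which gives

$$\ln\mathcal M_n\le(B/\varepsilon)^C\ln L_*.$$

The exponents here do not depend on $K$. Since $\ln(1/\eta)=(B/\varepsilon)^{K/2}$, a large universal $K$ makes $\eta(\mathcal M_nL_*)^C$ smaller than any prescribed fixed power of $1/L_*$. By Eq. (19), the hypothesis of Eq. (1) does the same for $\beta|\mu|L_*^C$. We call errors of either kind *negligible*.

**Evaluation in the thermal state.** Suppose $[\hat N,A]=qA$, and let $\kappa=e^{\beta\mu q}$. Multiplying Eq. (3) by $e^{\beta\mu\hat N}$ shows that

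$$N_\mu(A,G)=\tfrac12(\kappa GS_A+S_AG)-i(\kappa GA-AG)\tag{20}$$

has exactly zero average.

Replace $G$ by $GG'$ or $G'G$, where $G'$ is supported away from $A$. It follows that $|\langle N_\mu G'\rangle|$ and $|\langle G'N_\mu\rangle|$ are at most $C\|G\|\|[G',S_A]\|$. They therefore decay exponentially with the distance of $G'$, uniformly in $L$.

Let $N$ be null. Let $\Lambda$ be the $d$-neighborhood of its region, and put $E=e^{-\beta\mu\hat N_\Lambda}$. Decompose each $A_n$ into components of definite charge, and define

$$\tilde N=\sum_n\kappa_n^{-1}N_\mu(A_n,EG_n).$$

We have $AE=\kappa EA$, and the same holds for $S_A$ up to its tail outside $\Lambda$. Hence $\|\tilde N-EN\|$ is negligible. Moreover, $\langle\tilde N\rangle=0$, and the correlations of $\tilde N$ with distant operators decay exponentially.

If $O$ conserves particle number and $O\preceq\omega$, we may average the certificate over U(1). It then commutes with $E$, so

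$$\langle EO\rangle\le\omega\langle E\rangle+\text{negligible}.\tag{21}$$

For $O\ge0$ this gives $\langle O\rangle\le2\omega$ up to a negligible error. The operators $s^3(x)$, $s^{\flat3}(x)$ and $W^3(x)$ conserve particle number, and so have thermal second moments at most $L_*^C$. By the Cauchy–Schwarz inequality, inserting or removing $E$ in the average of a product of two of them is negligible.

**The stiffness.** The twist of Sec. II B is a rotation about the third pseudospin axis with gradient $\vartheta'=-2\vartheta$. Let $\mathbf S=\beta\Phi[\partial_{\vartheta'}H]$, with $\Phi$ evaluated for the twisted Hamiltonian. Differentiating $Z$ twice gives

$$\tfrac14\beta\mathcal AD_L(e)=\langle\partial_{\vartheta'}\mathbf S\rangle-{\rm Var}\,\mathbf S.\tag{22}$$

On a disc the twist is a gauge transformation, so the derivative of the truncated $S^3_{zz'}$ is $X^3_{e\cdot x}S^3_{zz'}$. Compare truncations at successive radii up to order $L$. The Lieb–Robinson bound shows that their total effect on the derivative is negligible per bond. The last remainder is exponentially small in $L$ for every real twist and has a polynomially bounded second derivative, so its first derivative vanishes as $L\to\infty$.

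Suppress the pseudospin index 3 and the direction $e$, and let $v_y=\theta_y\,e\cdot(x-y)$. The final stiffness density is

$$h(y)=\sigma^\flat(v_y)s^\flat(y)+\sigma^\flat(v_y)W(y)+W(\nabla v_y)s(y).$$

The Hermitian part of the first term is equivalent to $X^3_{e\cdot x}s^\flat(y)$. Its integral over $y$ gives the first term of Eq. (22).

In the other two terms, replace $W$ by $\tilde W$ at negligible cost. Since $\nabla v_y=e$ on $\mathbb B_{4\ell}(y)$, and the more distant correlations of $\tilde W$ have a negligible sum, we can extend the smearing to the whole lattice. With $\tilde{\mathbf W}=\int\tilde W(y)dy$, up to a negligible error per unit area,

$$\int dy\,{\rm Re}\langle h(y)\rangle=\langle\partial_{\vartheta'}\mathbf S\rangle+2{\rm Re}\langle\mathbf S\tilde{\mathbf W}\rangle+\langle\tilde{\mathbf W}^\dagger\tilde{\mathbf W}\rangle\ge\langle\partial_{\vartheta'}\mathbf S\rangle-{\rm Var}\,\mathbf S.$$

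The inequality is the positivity of the second moment of $\mathbf S-\langle\mathbf S\rangle+\tilde{\mathbf W}$.

On the left, $\int h=\int\bar h$. Equations (7) and (21) bound this side by $C\rho_n\mathcal A$. Thus $D\le CT\rho_n\le\varepsilon T$, which proves Eq. (1).

### D. Dependence on Chemical Potential and Filling

Let $\mu_*$ be the threshold in Eq. (1) at $\varepsilon=1$. If $D\ge8T/\pi$, then $|\mu|>\mu_*$. The diamagnetic term alone gives $D\le2t/\sqrt3$, so also $T<t$. Using

$$\ln(t/T)\le\ln B,\qquad\ln^2B\le C[\ln^2(2+U/t)+J/T],\tag{23}$$

we find $\ln(t/|\mu|)\le C[J/T+\ln^2(2+U/t)]$. This is the first bound in Eq. (2).

The second bound requires a lower bound on the compressibility for $0\le\mu\le\mu_*$. Let $A_z=c_{z\downarrow}c_{z\uparrow}$, and define a positive measure by

$$\frac1M\sum_z\langle A_z^\dagger\,g[A_z]\rangle=\int g\,dm.$$

Its mass is the mean double occupancy, which is at least $\frac14$. To see this, note that the site average of $\langle(n_\uparrow-\frac12)(n_\downarrow-\frac12)\rangle$ is nonnegative at $U=0$ and increases with $U$ by convexity of $\ln Z$. Since $F\ge1$, double occupancy is at least as likely as an empty site.

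Hopping changes the parity of $n_z$, so Eqs. (8) and (21) give

$$|\langle A_z^\dagger[H,A_z]\rangle|\le Ct\langle P_z\rangle^{1/2}\le Ct\gamma.$$

Detailed balance gives $\int_{\nu<0}|\nu|\,dm\le CT$. Hence $\int\nu_+dm\le C(J+T)$, where $\nu_+=\max(\nu,0)$.

Put $\mathbf N=\sum_zN_\mu(A_z,A_z^\dagger)$. It has zero mean, and the exponential decay following Eq. (20) gives $\langle\mathbf N\mathbf N^\dagger\rangle\le B^CM$. Using Eq. (20) with $G=A_z^\dagger\hat N$, and then Jensen's inequality,

$$|\langle\mathbf N\hat N\rangle|=2\kappa M\int[1-\tanh(\beta\nu/2)]\,dm\ge2\kappa M\int e^{-\beta\nu_+}dm\ge Me^{-C(1+\beta J)}.$$

The Cauchy–Schwarz inequality yields

$$\frac{\partial F}{\partial(\beta\mu)}=\frac{{\rm Var}\,\hat N}{M}\ge B^{-C}e^{-C\beta J}.$$

Integrate up to $\mu_*$, and use monotonicity of $F$ and particle-hole symmetry. Then $|\mu|>\mu_*$ implies $\ln(1/|F-1|)\le C[J/T+\ln^2B]$ for all large $L$. Together with Eq. (23), this proves the second bound in Eq. (2) and completes the proof of the theorem. ∎

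## IV. Discussion

The theorem changes the nearest-neighbor phase diagram of Ref. [2] at its most prominent point. At $F=1$, letting $\varepsilon\to0$ in Eq. (1) excludes a positive stiffness at every $T>0$, whereas mean-field theory has its maximal $T_{\rm BKT}$ there. About half of the mean-field stiffness at that point is geometric. Long-wavelength pseudospin fluctuations remove the geometric and conventional parts alike.

For $U\gg t$, the mean-field law tends to $\pi t^2/(2\sqrt3U)$ as $F\to1$. Equation (2) retains the scale $t^2/U$ but divides it by $\ln(1/|F-1|)$. The ratio of the exact to the mean-field $T_{\rm BKT}$ therefore tends to zero. The sum-rule bound [8] stays nonzero in this limit, so Eq. (2) improves on it by an unbounded factor.

The sigma model predicts the same dependence on doping whenever the half-filled ground state is ordered [4–6]. If that prediction is correct, the power of the logarithm in Eq. (2) cannot be improved. For comparison, Ref. [11] obtains the power $1/2$ for classical O(3) spins, although with the stronger conclusion of exponentially decaying correlations.

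The result has three limitations:

- It is an upper bound on $T_{\rm BKT}$ defined through the stiffness. We prove neither a matching lower bound nor exponential decay of pair correlations.
- The constant $C$ is not optimized, so the bound is asymptotic and gives no useful number at experimental fillings.
- Next-nearest-neighbor hopping breaks the pseudospin symmetry and is not covered.

## V. Conclusions

We have bounded the exact SF stiffness of the attractive Hubbard model on a honeycomb lattice and shown that $T_{\rm BKT}\le CJ/\ln(1/|F-1|)$ near half filling, with $J=t^2/(t+U)$. The central step replaces a current by a product of two distant currents. It halves the running stiffness $\rho$ at the cost of increasing the logarithm of the length scale by an amount of order $\rho$, plus a logarithmic overhead.

The proof uses only planar geometry, locality and pseudospin symmetry, so it applies equally to the square lattice. Natural next steps are to find the sharp constant, to include a weak next-nearest-neighbor hopping, and to prove a matching lower bound.
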